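\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{\mathsf M}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}
\title[Regularization and the Mullineux map]
{Two conjectures of Wang and Yue on regularization and the Mullineux map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all values of the parameters, when the Mullineux
map sends a generalized regularization of a partition to the
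transpose of a generalized column regularization. This settles two
conjectures of Wang and Yue, with no coprimality assumption. Both
are deduced from a theorem which compares the regularizations of
an arbitrary partition along ladders of any two slopes. A sharp
numerical inequality for the Mullineux map is also obtained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Fix an integer $e\ge 2$. The Mullineux map $\M$ is an involution on
the set of $e$-regular partitions \cite{Mu}. When $e$ is prime, it
records the effect of the sign character on the simple modules of
the symmetric groups in characteristic $e$ \cite{FK}. The map is
defined recursively, and there has been a lasting interest in the
partitions on which it can be computed in one step, by sliding nodes
along ladders as in James' regularization $\la\mapsto\la^R$
\cite{Ja}.

Following work of Walker \cite{Wa}, Bessenrodt, Olsson and Xu
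\cite{BOX} showed that an $e$-regular partition $\la$ satisfies
$\M(\la)=(\la')^R$ if and only if all its hooks of length divisible
by $e$ are shallow. Fayers \cite{Fa1} extended this to arbitrary
partitions, proving a conjecture of Lyle: one has
$\M(\la^R)=(\la')^R$ if and only if each such hook is shallow or
steep.

Dimakis and Yue \cite{DY} introduced ladders of other slopes. These
give a regularization $\Reg_a$ and a column regularization $\Col_a$
for each $1\le a\le e-1$, which are defined only on certain
partitions, called valid. The case $a=1$ is that of James. Wang and
Yue \cite{WY} proved that $\M(\la)'=\Col_a(\la)$ for a valid
partition $\la$ all of whose hooks of length divisible by $e$ are
$a$-shallow. They conjectured a converse to this theorem, and also
an extension of Fayers' theorem to the new slopes
\cite[Section~4]{WY}.

\subsection{}

The purpose of this paper is to settle these two conjectures. We
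allow two independent parameters $1\le a,b\le e-1$, and we find all
valid partitions $\la$ such that
\begin{equation}\label{eq:main}
\M(\Reg_a(\la))'=\Col_b(\la).
\end{equation}
If $a+b\le e$, they are exactly those in which every hook of length
divisible by $e$ is $a$-steep or $b$-shallow. If $a+b>e$, they are
exactly the $e$-cores. The case $a=b$ gives the extension of Fayers'
theorem, and the case $a=1$ gives the converse of the theorem of Wang
and Yue. We do not assume that $a$ or $b$ is prime to $e$. The
conjecture in \cite{WY} on $q$-decomposition numbers is not
considered here.

We rely on a theorem of Fayers \cite{Fa3}, which builds on work of
Berg \cite{Be} and of Millan Berdasco. It factors the map
$\la\mapsto\M(\la)'$ into a chain of elementary moves, one for each
rational slope between $1$ and $e-1$. The sufficiency of our hook
conditions is a formal consequence of this factorization, and Fayers
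himself returns to regularization and the Mullineux map from this
point of view in \cite[Section~4.3]{Fa3}. Necessity requires one to
exclude that several nontrivial moves compensate each other. Our
contribution is a statistic, depending linearly on the slope, to
which all the relevant moves contribute with the same sign. With this
statistic in hand the proofs are short.

\subsection{}

In Section~\ref{sec:walls}, we state the two results that we quote
from \cite{Fa3}. They attach to every $e$-regular partition a family
of partitions, its labels, indexed by the slopes $1\le y\le e-1$.

In Section~\ref{sec:two}, we prove a formula for the variation of
our statistic along the chain (Proposition~\ref{prop:defect}). We
deduce that a partition represents the same $e$-regular partition at
two slopes if and only if it has no hook lying between them
(Theorem~\ref{th:two}). This holds for arbitrary real slopes in
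$[1,e-1]$, and at integer slopes it applies to every partition, valid
or not.

In Section~\ref{sec:WY}, we solve \eqref{eq:main}
(Theorem~\ref{th:main}) and prove the converse of the theorem of Wang
and Yue (Theorem~\ref{th:converse}). We also show that
\eqref{eq:main} is the case of equality in an inequality between two
explicit integers (Theorem~\ref{th:ineq}).

\vspace{.3cm}

{\em Convention.} A partition is identified with its Young diagram,
the node $(i,j)$ lying in row $i$ and column $j$. Rows are numbered
downwards, and $\la'$ is the transpose of $\la$. The words greatest
and least refer to the dominance order. In \cite{WY} our $e$ is
called $b$, and our $\Reg_a$ and $\Col_a$ are called
$\operatorname{Reg}_{a,b}$ and $\operatorname{Colreg}_{a,b}$.

\section{Ladders and labels}\label{sec:walls}

\subsection{Windows of hooks}

An {\em $e$-hook} of a partition is a hook whose length is divisible
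by $e$. If it has length $et$, arm length $\alpha$ and leg length
$\beta$, so that $\alpha+\beta+1=et$, we define its {\em window} to
be the open interval
$$
\Big(\frac{\alpha}{t},\frac{\alpha+1}{t}\Big)\subset(0,e).
$$
The windows of a partition are the windows of its $e$-hooks. A window
contains no integer. Transposition reflects the windows by
$y\mapsto e-y$. A partition has no windows if and only if it is an
$e$-core.

Let $1\le a\le e-1$ be an integer. The above hook is {\em $a$-steep}
if $\alpha\le at-1$, and it is {\em $a$-shallow} if $\beta\le at-1$.
These are the $(a,e)$-steep and $(a,e)$-shallow hooks of
\cite[Section~2]{WY}. Thus an $e$-hook is $a$-steep if and only if
its window lies in $(0,a)$, and $a$-shallow if and only if its window
lies in $(e-a,e)$.

By a {\em slope} we mean a real number $y\in[1,e-1]$. For a slope $y$
we define two sets of partitions:
\begin{align*}
\cR_y^-&=\{\la\mid \la \text{ has no window } (u,u') \text{ with } u<y\le u'\},\\
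\cR_y^+&=\{\la\mid \la \text{ has no window } (u,u') \text{ with } u\le y<u'\}.
\end{align*}
In other words, a hook of length $et$ is not allowed to have arm
length $\lceil yt\rceil-1$ in the first case, or $\lfloor yt\rfloor$
in the second. These sets are among the models for the basic crystal
of $\widehat{\mathfrak{sl}}_e$ constructed in \cite{Fa2}; see
\cite[Section~3.2]{Fa3}. The set $\cR_1^-$ consists of the
$e$-regular partitions, and $\cR_{e-1}^+$ consists of their
transposes. We write $\cR_y^\pm(N)$ for the set of partitions of $N$
in $\cR_y^\pm$.

\subsection{Ladders}

Let $y=Y/Z$ be a rational slope in lowest terms. The {\em $y$-ladder}
through a node $(i,j)$ is
$$
\{(i-k(eZ-Y),\,j+kY)\mid k\in\Z\}\cap\Z_{>0}^2 .
$$
If $y$ is irrational, the $y$-ladders are the single nodes. Two
partitions are {\em $y$-equivalent} if they have the same number of
nodes on every $y$-ladder, and the equivalence classes are called
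{\em $y$-classes}. Transposition takes $y$-ladders to
$(e-y)$-ladders. The $1$-ladders are those of James.

The following result is due to Millan Berdasco; see
\cite[Section~2.6]{Fa3}, applied to the pair of integers $(eZ,Y)$.

\begin{theorem}\label{th:MB}
Let $y=Y/Z$ be a rational slope in lowest terms. Every $y$-class has
a greatest and a least member. The greatest member is the only one
which has no hook of length $keZ$ and arm length $kY-1$, for any
$k\ge1$. The least member is the only one which has no hook of length
$keZ$ and arm length $kY$, for any $k\ge 1$.
\end{theorem}

Comparing with the definition of $\cR_y^\pm$, we obtain for every
slope $y$ that
\begin{equation}\label{eq:ext}
\begin{split}
\la\in\cR_y^-&\ \Longrightarrow\ \la \text{ is the greatest member of its $y$-class},\\
\la\in\cR_y^+&\ \Longrightarrow\ \la \text{ is the least member of its $y$-class}.
\end{split}
\end{equation}
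If $y$ is an integer, both implications are equivalences.

\subsection{Fayers' factorization}

Fix $N\ge1$, and let
$$
1=z_0<z_1<\cdots<z_r=e-1
$$
be the rational slopes of denominator at most $N$. If an endpoint of
a window of a partition of $N$ lies in $[1,e-1]$, it is one of the
$z_k$. So such a window either contains $(z_{k-1},z_k)$ or is
disjoint from it, and therefore
\begin{equation}\label{eq:chamber}
\cR^+_{z_{k-1}}(N)=\cR^-_y(N)=\cR^+_y(N)=\cR^-_{z_k}(N)
\qquad (z_{k-1}<y<z_k).
\end{equation}

\begin{theorem}[{Fayers \cite[Section~4]{Fa3}}]\label{th:Fayers}
\leavevmode
\begin{enumerate}
\item For every rational slope $y$, sending a partition to the
greatest member of its $y$-class defines a bijection
$\cR_y^+\to\cR_y^-$.
\item The composition of these bijections for
$y=z_r,z_{r-1},\ldots,z_0$, in this order, is the map
$\cR_{e-1}^+(N)\to\cR_1^-(N)$ given by $\kappa\mapsto\M(\kappa')$.
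\end{enumerate}
\end{theorem}

The bijections in (1) are in fact isomorphisms of crystals, but we
shall not use this. By \eqref{eq:ext}, the inverse of the bijection
in (1) sends a partition to the least member of its $y$-class.

\subsection{The labels of an $e$-regular partition}

Let $v$ be an $e$-regular partition of $N$. We define its
{\em labels} $v_y^-$ and $v_y^+$, for all slopes $y$, as follows. We
start with $v_1^-=v$. Given $v_{z_k}^-$, we let $v_{z_k}^+$ be the
least member of its $z_k$-class. If $k<r$, we then put
$$
v_y^-=v_y^+=v_{z_{k+1}}^-=v_{z_k}^+\qquad(z_k<y<z_{k+1}).
$$
By \eqref{eq:ext}, \eqref{eq:chamber} and Theorem~\ref{th:Fayers},
the labels have the following properties.
\begin{enumerate}
\item[(L1)] For every slope $y$, the maps $v\mapsto v_y^\pm$ are
bijections from the set of $e$-regular partitions of $N$ onto
$\cR_y^\pm(N)$.
\item[(L2)] The partitions $v_y^-$ and $v_y^+$ are respectively the
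greatest and the least member of one $y$-class.
\item[(L3)] We have $v_1^-=v$ and $v_{e-1}^+=\M(v)'$.
\end{enumerate}

\begin{lemma}\label{lem:persist}
Let $y_1<y_2$ be slopes, and let $\la$ be a partition none of whose
windows meets $(y_1,y_2)$. Then there is an $e$-regular partition $v$
such that
$$
\la=v_{y_1}^+=v_{y_2}^-,\qquad \la=v_y^-=v_y^+\quad(y_1<y<y_2).
$$
\end{lemma}

\begin{proof}
The hypothesis shows that $\la\in\cR_y^+$ for $y_1\le y<y_2$. By
(L1), we have $\la=v_{y_1}^+$ for some $v$. Now let $y$ increase from
$y_1$ to $y_2$. The label of $v$ can change only at the slopes $z_k$.
If $y_1<z_k<y_2$ and $v_{z_k}^-=\la$, then $\la$ is the least member
of its $z_k$-class by \eqref{eq:ext}, and so $v_{z_k}^+=\la$.
\end{proof}

\begin{definition}
A partition $\la$ {\em represents} the $e$-regular partition $v$
{\em at the slope $y$} if $\la$ is $y$-equivalent to the labels
$v_y^\pm$.
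\end{definition}

By (L1) and (L2), a partition represents at most one $v$ at a given
slope. If $y$ is an integer, the least member of every $y$-class lies
in $\cR_y^+$. Hence every partition $\la$ represents exactly one
$e$-regular partition at an integer slope $y$, which we denote by
$\rho_y(\la)$. The greatest member of the $1$-class of $\la$ is
$\la^R$, and the least member of its $(e-1)$-class is $((\la')^R)'$.
So (L3) gives
\begin{equation}\label{eq:ends}
\rho_1(\la)=\la^R,\qquad \rho_{e-1}(\la)=\M\big((\la')^R\big).
\end{equation}

\section{Comparison of two slopes}\label{sec:two}

\subsection{A statistic which is linear in the slope}

For a partition $\la$, write as usual $n(\la)=\sum_i(i-1)\la_i$, and
let
$$
c(\la)=\sum_{(i,j)\in\la}(j-i)=n(\la')-n(\la).
$$
Since $n(\la)=\sum_{k\ge1}(|\la|-\la_1-\cdots-\la_k)$, the function
$n$ is strictly decreasing in the dominance order. As transposition
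reverses this order, $c$ is strictly increasing. For a slope $y$, we
put
\begin{equation}\label{eq:W}
W_y(\la)=\sum_{(i,j)\in\la}\big(y(i-1)+(e-y)(j-1)\big)
=y\,n(\la)+(e-y)\,n(\la').
\end{equation}

\begin{lemma}\label{lem:W}
If $\mu$ and $\nu$ are $y$-equivalent, then for every slope $s$,
$$
W_s(\nu)-W_s(\mu)=(s-y)\big(c(\mu)-c(\nu)\big).
$$
\end{lemma}

\begin{proof}
The summand in \eqref{eq:W} is constant on each $y$-ladder, because
$-y(eZ-Y)+(e-y)Y=0$ when $y=Y/Z$. Hence $W_y(\mu)=W_y(\nu)$. It
remains to note that $W_s=W_y-(s-y)c$.
\end{proof}

\subsection{The variation along the chain}

\begin{proposition}\label{prop:defect}
Let $y_1<y_2$ be slopes, and suppose that $\la$ represents $v$ at
$y_1$. Then
\begin{equation}\label{eq:defect}
\begin{split}
W_{y_2}(v_{y_2}^-)-W_{y_2}(\la)
={}&(y_2-y_1)\big(c(\la)-c(v_{y_1}^+)\big)\\
&+\sum_{y_1<z_k<y_2}(y_2-z_k)\big(c(v_{z_k}^-)-c(v_{z_k}^+)\big),
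\end{split}
\end{equation}
and every term on the right is nonnegative. Moreover, the following
are equivalent:
\begin{enumerate}
\item[(a)] $W_{y_2}(\la)=W_{y_2}(v_{y_2}^-)$;
\item[(b)] no window of $\la$ meets $(y_1,y_2)$;
\item[(c)] $\la=v_{y_2}^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s_1<\cdots<s_m$ be those $z_k$ which lie in $(y_1,y_2)$, and put
$s_0=y_1$. Consider the sequence of partitions
$$
\la,\quad v_{s_0}^+=v_{s_1}^-,\quad v_{s_1}^+=v_{s_2}^-,\quad
\ldots,\quad v_{s_m}^+=v_{y_2}^- .
$$
For $0\le l\le m$, the step which arrives at $v_{s_l}^+$ stays inside
an $s_l$-class. We apply Lemma~\ref{lem:W} with $s=y_2$ to each step
and add the results. This gives \eqref{eq:defect}.

By (L2), the partition $v_{s_l}^+$ is the least member of its
$s_l$-class. Since $s_l<y_2$ and $c$ is strictly increasing, each
term on the right of \eqref{eq:defect} is nonnegative, and it
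vanishes only if the corresponding step leaves the partition
unchanged.

Assume (a). Then all the steps are trivial, and so $\la=v_y^+$ for
all $y\in(y_1,y_2)$. Thus $\la\in\cR_y^+$ for all these $y$, which
gives (b).

Assume (b). By Lemma~\ref{lem:persist}, there is an $e$-regular
partition $w$ with $\la=w_{y_1}^+=w_{y_2}^-$. Then $\la$ represents
both $v$ and $w$ at $y_1$. Hence $w=v$, and (c) holds.

Clearly (c) implies (a).
\end{proof}

\begin{example}
Let $e=3$ and $\la=v=(4,1,1)$. The windows of $\la$ are $(3/2,2)$ and
$(2,3)$. The label of $v$ changes only at the slope $3/2$, where the
node $(1,4)$ moves to $(4,1)$. Thus
$v_2^-=\M(v)'=(3,1,1,1)$. For $y_1=1$ and $y_2=2$, formula
\eqref{eq:defect} reads $15-12=\frac12\,(3-(-3))$.
\end{example}

\subsection{The two-slope theorem}

\begin{theorem}\label{th:two}
Let $y_1<y_2$ be slopes. Suppose that a partition $\la$ represents
$v$ at $y_1$ and represents $w$ at $y_2$. Then $v=w$ if and only if
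no window of $\la$ meets the interval $(y_1,y_2)$.
\end{theorem}

\begin{proof}
If $v=w$, then $\la$ is $y_2$-equivalent to $v_{y_2}^-$. By
Lemma~\ref{lem:W}, condition (a) of Proposition~\ref{prop:defect}
holds, and hence so does (b). Conversely, (b) implies that
$\la=v_{y_2}^-$. Then $\la$ represents $v$ at $y_2$, so that $v=w$.
\end{proof}

At integer slopes no hypothesis on $\la$ is needed, and we obtain the
following.

\begin{corollary}\label{cor:two}
Let $\la$ be any partition, and let $1\le y_1\le y_2\le e-1$ be
integers. Then $\rho_{y_1}(\la)=\rho_{y_2}(\la)$ if and only if every
$e$-hook of $\la$ is $y_1$-steep or $(e-y_2)$-shallow.
\end{corollary}

\begin{proof}
A window contains no integer. So it is disjoint from $(y_1,y_2)$ if
and only if it lies in $(0,y_1)$ or in $(y_2,e)$. For $y_1<y_2$ the
claim is now Theorem~\ref{th:two}. For $y_1=y_2$ both conditions
always hold.
\end{proof}

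\begin{remark}
By \eqref{eq:ends}, the case $y_1=1$, $y_2=e-1$ of
Corollary~\ref{cor:two} is the theorem of \cite{Fa1}. In general, the
corollary shows that equal terms in the sequence
$\rho_1(\la),\ldots,\rho_{e-1}(\la)$ occur only in consecutive runs.
The number of distinct terms is one more than the number of integers
$1\le y\le e-2$ such that $(y,y+1)$ contains a window of $\la$.
\end{remark}

\section{The conjectures of Wang and Yue}\label{sec:WY}

\subsection{Generalized regularization}

Let $1\le a\le e-1$ be an integer. We recall the definitions of
\cite[Section~2.2]{WY}. The set $\Col_a(\la)$ is obtained from a
partition $\la$ by moving its nodes on every $(e-a)$-ladder to the
lowest positions of that ladder. Similarly, $\Reg_a(\la)$ is obtained
by moving the nodes on every $a$-ladder to the highest positions.
Thus $\Reg_a(\la)=\Col_a(\la')'$. These sets need not be Young
diagrams. We say that $\la$ is {\em $\Col_a$-valid}, respectively
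{\em $\Reg_a$-valid}, if the corresponding set is a Young diagram.
Every partition is valid for $a=1$, and $\Reg_1(\la)=\la^R$.

Let us call a partition $\mu$ {\em $a$-packed} if
$$
\mu_i-\mu_{i+a}\le e-a\qquad\text{for all } i\ge1.
$$
This says that $(i+a,j-e+a)\in\mu$ whenever $(i,j)\in\mu$ and
$j>e-a$. Equivalently, $\mu$ occupies the lowest positions of every
$(e-a)$-ladder. Hence $\la$ is $\Col_a$-valid if and only if its
$(e-a)$-class contains an $a$-packed partition, and this partition is
then $\Col_a(\la)$. A partition is $e$-regular if and only if its
transpose is $1$-packed.

\begin{lemma}\label{lem:packed}
\leavevmode
\begin{enumerate}
\item Let $\mu$ be $a$-packed. Then all windows of $\mu$ lie in
$(0,e-a)$, and there is an $e$-regular partition $w$ such that
$w_y^+=\mu$ for all $e-a\le y\le e-1$. In particular $\mu=\M(w)'$.
\item Let $\nu'$ be $a$-packed. Then all windows of $\nu$ lie in
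$(a,e)$, the partition $\nu$ is $e$-regular, and $\nu_y^-=\nu$ for
all $1\le y\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the hook of $\mu$ at $(i,j)$ has length $et$, arm
length $\alpha$ and leg length $\beta\le at-1$. Then
$\mu_{i+at}\le\mu_{i+\beta+1}\le j-1$. Since $\mu$ is $a$-packed,
$$
\alpha=\mu_i-j\le\mu_{i+at}+(e-a)t-j\le(e-a)t-1 .
$$
It follows that $\alpha+\beta+1\le et-1$, a contradiction. So every
$e$-hook has $\beta\ge at$, that is, $\alpha+1\le(e-a)t$. This proves
the claim on windows.

In particular $\mu\in\cR_{e-1}^+$. For $a=1$, the partition $w$
exists by (L1). For $a>1$, Lemma~\ref{lem:persist} gives $w$ such
that $w_y^+=\mu$ for $e-a\le y<e-1$ and $w_{e-1}^-=\mu$. As $\mu$ is
the least member of its $(e-1)$-class by \eqref{eq:ext}, we also have
$w_{e-1}^+=\mu$. Finally $\mu=\M(w)'$ by (L3).

(2) The claim on windows follows from (1) by transposition. Hence
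$\nu\in\cR_1^-$, so $\nu$ is $e$-regular and $\nu_1^-=\nu$. If $a>1$,
Lemma~\ref{lem:persist} gives $v$ such that $v_1^+=\nu$ and
$v_y^-=\nu$ for $1<y\le a$. Since $\nu$ is the greatest member of its
$1$-class, we have $v=v_1^-=\nu$.
\end{proof}

\begin{proposition}\label{prop:rho}
\leavevmode
\begin{enumerate}
\item If $\la$ is $\Reg_a$-valid, then $\Reg_a(\la)=\rho_a(\la)$. In
particular, $\Reg_a(\la)$ is $e$-regular.
\item If $\la$ is $\Col_a$-valid, then
$\Col_a(\la)=\M(\rho_{e-a}(\la))'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The partition $\nu=\Reg_a(\la)$ is $a$-equivalent to $\la$, and
$\nu'$ is $a$-packed. By Lemma~\ref{lem:packed}(2), we have
$\nu=\nu_a^-$. So $\la$ represents $\nu$ at the slope $a$.

(2) The partition $\mu=\Col_a(\la)$ is $(e-a)$-equivalent to $\la$
and is $a$-packed. By Lemma~\ref{lem:packed}(1), we have
$\mu=w_{e-a}^+=\M(w)'$ for some $w$. So $\la$ represents $w$ at the
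slope $e-a$.
\end{proof}

\subsection{The extension of Fayers' theorem}

\begin{theorem}\label{th:main}
Let $1\le a,b\le e-1$ be integers, and let $\la$ be a partition which
is $\Reg_a$-valid and $\Col_b$-valid.
\begin{enumerate}
\item Suppose that $a+b\le e$. Then $\M(\Reg_a(\la))'=\Col_b(\la)$ if
and only if every $e$-hook of $\la$ is $a$-steep or $b$-shallow.
\item Suppose that $a+b>e$. Then $\M(\Reg_a(\la))'=\Col_b(\la)$ if
and only if $\la$ is an $e$-core.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\M$ is a bijection, Proposition~\ref{prop:rho} shows that the
identity in question is equivalent to
\begin{equation}\label{eq:rho}
\rho_a(\la)=\rho_{e-b}(\la).
\end{equation}
Part (1) is therefore Corollary~\ref{cor:two} with $y_1=a$ and
$y_2=e-b$.

Now let $e-b<a$. If $\la$ is an $e$-core, it has no windows, and
\eqref{eq:rho} holds by Theorem~\ref{th:two}. Conversely, assume
\eqref{eq:rho}, and put $\nu=\Reg_a(\la)$ and $\mu=\Col_b(\la)$, so
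that $\mu=\M(\nu)'$. Choose an irrational $y$ with $e-b<y<a$. By
Lemma~\ref{lem:packed}, we have $\nu_y^-=\nu$ and $\nu_y^+=\mu$. As
$y$ is irrational, it follows that $\mu=\nu$. The windows of this
partition lie both in $(0,e-b)$ and in $(a,e)$, so it has none. By
\eqref{eq:ext}, it is both the greatest and the least member of its
$a$-class. Since $\la$ belongs to this class, $\la=\nu$ is an
$e$-core.
\end{proof}

\begin{example}
Let $e=5$ and $a=b=2$. The partitions $(4,1)$ and $(3,1,1)$ are fixed
by $\Reg_2$, they are exchanged by $\M$, and $\Col_2$ sends both of
them to $(3,1,1)$. The $5$-hook of $(4,1)$ is $2$-shallow, and indeed
$\M((4,1))'=(3,1,1)$. The $5$-hook of $(3,1,1)$ has window $(2,3)$,
so it is neither $2$-steep nor $2$-shallow, and indeed
$\M((3,1,1))'=(2,1,1,1)\ne(3,1,1)$.
\end{example}

\subsection{The converse of the theorem of Wang and Yue}

The `if' part of the next statement is the main theorem of \cite{WY},
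and the case $b=1$ is the theorem of \cite{BOX}.

\begin{theorem}\label{th:converse}
Let $1\le b\le e-1$ be an integer, and let $\la$ be an $e$-regular
and $\Col_b$-valid partition. Then $\M(\la)'=\Col_b(\la)$ if and only
if every $e$-hook of $\la$ is $b$-shallow.
\end{theorem}

\begin{proof}
Since $\la'$ is $1$-packed, $\la$ is $\Reg_1$-valid and
$\Reg_1(\la)=\la$. By Lemma~\ref{lem:packed}(2), all windows of $\la$
lie in $(1,e)$, so $\la$ has no $1$-steep $e$-hook. As $1+b\le e$,
the claim follows from Theorem~\ref{th:main}(1) with $a=1$.
\end{proof}

\subsection{A sharp inequality}

Proposition~\ref{prop:defect} yields more than the above criteria.
It shows that the equality of partitions \eqref{eq:main} already
follows from the equality of two integers. In the next theorem $\la$
is not assumed to be $\Col_b$-valid.

\begin{theorem}\label{th:ineq}
Let $a,b\ge1$ be integers with $a+b<e$. Let $\la$ be $\Reg_a$-valid,
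and put $\mu=\M(\Reg_a(\la))'$. Suppose that $\mu$ is $b$-packed,
which is always the case if $b=1$. Then
\begin{equation}\label{eq:ineq}
(e-b)\,n(\la)+b\,n(\la')\ \le\ (e-b)\,n(\mu)+b\,n(\mu').
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] equality holds in \eqref{eq:ineq};
\item[(b)] every $e$-hook of $\la$ is $a$-steep or $b$-shallow;
\item[(c)] $\la$ is $\Col_b$-valid and $\Col_b(\la)=\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $v=\Reg_a(\la)$ and $y=e-b$, so that $y>a$. By
Proposition~\ref{prop:rho}(1), $\la$ represents $v$ at the slope $a$.
By Lemma~\ref{lem:packed}(1), we have $\mu=w_y^+=\M(w)'$ for some
$w$, and then $w=v$ because $\M$ is injective. Thus $\mu$ is
$y$-equivalent to $v_y^-$, and $W_y(\mu)=W_y(v_y^-)$.

The two sides of \eqref{eq:ineq} are $W_y(\la)$ and $W_y(\mu)$. So
the inequality and the equivalence of (a) and (b) follow from
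Proposition~\ref{prop:defect} with $y_1=a$ and $y_2=y$. By the same
proposition, (a) implies that $\la=v_y^-$. In that case the $y$-class
of $\la$ contains the $b$-packed partition $\mu$, which is (c).
Finally, (c) implies that $\la$ and $\mu$ are $y$-equivalent, and
then (a) holds by Lemma~\ref{lem:W}.
\end{proof}

\end{document}
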